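\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Mott and Wiedemann-Franz laws of a superfluid point contact at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the low-temperature heat and thermoelectric currents through a point contact between two three-dimensional neutral superfluids, to all orders in the coupling across the contact and for any interaction strength. The contact need only be gapped, time-reversal invariant and free of hysteresis. We show that these currents, including their dependence on the Josephson phase, are fixed by the static current-phase relation and its derivative with respect to the chemical potential. The Seebeck coefficient obeys a Mott formula, $S=LT\,\partial_\mu\ln(ncG)$, where $n$ is the density, $c$ the speed of sound and $G$ the conductance. It is of order $T^3$ for bosons and fermions alike. The Lorenz number $L$ is independent of the current-phase relation, and for an opening in a flat wall it implies that heat and particle imbalances relax at the same rate. The $T^2$ correction to the conductance predicted by earlier tunneling calculations cancels identically.
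\end{abstract}

\maketitle

\section{Introduction}
Relations between transport coefficients are among the most useful results of mesoscopic physics, because they hold for samples whose details are unknown. In a normal conductor, the Wiedemann-Franz law fixes the thermal conductance in terms of the conductance $G$, and the Mott formula fixes the thermopower in terms of $\partial_\mu\ln G$~\cite{NB,Mott}. Atomic gases allow one to look for such relations in a quantum point contact (QPC) between interacting neutral fluids~\cite{Krinner}. There the Wiedemann-Franz law fails, both in experiments on the unitary Fermi gas~\cite{Husmann} and in the theory of one-dimensional channels~\cite{Filippone}.

Between fermionic superfluids, heat can be carried by pair-breaking quasiparticles~\cite{Bertolusso,Tsutsumi}, but these freeze out when the contact is gapped. What remains in any neutral superfluid is the phonon. Meier and Zwerger showed that phonon emission gives an Ohmic current between Bose-Einstein condensates (BECs)~\cite{MZ}. Uchino and Brantut~\cite{UB} treated a QPC between BECs in the Bogoliubov theory. They computed the zero-temperature particle current numerically to all orders in the tunneling amplitude $t$, and the Onsager matrix to order $t^2$. They found a Lorenz number $L\propto T^2$, a Seebeck coefficient $S\propto T^3$, and a $T^2$ correction to $G$.

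Uchino~\cite{U20} then considered fermionic superfluids with a sinusoidal pair coupling, summed in a ladder series. He obtained $L\propto T^2/nc$, from which the transmittance cancels, again a $T^2$ correction to $G$, and no thermopower. The form of the Lorenz number is thus known for a sinusoidal coupling. A strongly coupled contact, however, has higher Josephson harmonics~\cite{U21}. To our knowledge, neither $L$ nor $S$ has been obtained in that case.

In this paper, we determine both for an arbitrary smooth current-phase relation. We combine the effective theory of superfluids~\cite{Son} with the description of a small radiating body by a local action~\cite{GR}, so that the only expansion parameter is the energy. Our main result is a Mott formula for superfluids. It contains the thermopower of Ref.~\cite{UB} as a limiting case and shows that fermionic superfluids have one of the same order. We also show that the Lorenz number is unchanged by the harmonics, resolve the currents in the Josephson phase, and find that the $T^2$ corrections to $G$ in Refs.~\cite{UB,U20} are absent.

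Section II sets up the model and derives expressions for the currents. Section III evaluates their phase-dependent and DC components. Section IV turns to finite reservoirs, and Sec.~V discusses the limits of the results. Appendix A estimates all neglected terms, and Appendix B gives independent checks.

\section{Model and methods}
We consider reservoirs $\alpha=L,R$ with chemical potentials $\mu_{L,R}=\mu\pm\Delta\mu/2$ and temperatures $T_\alpha$. Time is denoted by $\tau$, and $\hbar=k_B=1$. We make two assumptions.

(i) The reservoirs hold the same three-dimensional superfluid of atoms of mass $M$, whose only gapless excitation is the phonon. Seen from the contact, reservoir $\alpha$ fills a solid angle $\Omega_\alpha$. This is $4\pi$ for the point tunneling Hamiltonian of Refs.~\cite{UB,U20} and $2\pi$ for an opening in a flat reflecting wall.

(ii) The contact has a finite size and is time-reversal invariant. At each phase difference $\phi=\theta_R-\theta_L$ it has a unique ground state, with a gap to localized excitations.

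Let $E(\phi,\mu)$ be the exact grand-canonical ground-state energy, less the bulk term. It includes the kinetic energy of the flow in the reservoirs, which converges in three dimensions. By (ii) it is smooth, periodic and even in $\phi$. The supercurrent and the excess atom number are
\begin{equation}
J=\partial_\phi E,\qquad N=-\partial_\mu E,\qquad N'=-J_\mu .
\end{equation}
A prime denotes $\partial_\phi$, and the subscript $\mu$ denotes $\partial_\mu$ at fixed external potentials. Phases and currents are counted per atom, also for paired fermions.

We write $\epsilon$ for the common scale of $T_\alpha$ and $|\Delta\mu|$. It must be small compared with $Mc^2$, the gap of the contact, and the inverse time for sound to cross it. Error estimates are understood up to logarithms.

At such energies each reservoir has the Lagrangian density $P(-\dot\theta_\alpha-(\nabla\theta_\alpha)^2/2M)$, where $P(\mu)$ is the exact pressure~\cite{Son}. Its quadratic part is $(n/2M)[\dot\theta_\alpha^2/c^2-(\nabla\theta_\alpha)^2]$. The gapped contact follows the phases adiabatically, so its Lagrangian has a derivative expansion,
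\begin{equation}
\mathcal L_c=-E(\phi,\mu)+N_L(\phi)\,\delta\mu_L+N_R(\phi)\,\delta\mu_R+\dots,
\end{equation}
with $\delta\mu_\alpha=-\dot\theta_\alpha-\mu$. A common shift of $\delta\mu_L$ and $\delta\mu_R$ is a change of $\mu$, hence $N_L+N_R=N$. The difference $N_L-N_R$ multiplies $\dot\phi$ and is a total derivative. To first order in time derivatives, therefore,
\begin{equation}
\mathcal L_c=-E(\phi,\hat\mu),\qquad \hat\mu=-\tfrac12(\dot\theta_L+\dot\theta_R),
\label{Lc}
\end{equation}
and no unknown function appears. Varying the action gives the atom fluxes injected into the reservoirs,
\begin{equation}
Q_L=-J-\tfrac12\dot N,\qquad Q_R=J-\tfrac12\dot N .
\label{Q}
\end{equation}

A flux $Q_\alpha$ launches the spherical phase wave $-MQ_\alpha(\tau-\rho/c)/(\Omega_\alpha n\rho)$. At small distance $\rho$, its $1/\rho$ part is the static flow already included in $E$. Its regular part shifts the phase seen by the contact:
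\begin{equation}
\theta_\alpha=\theta_\alpha^{\rm in}+r_\alpha\dot Q_\alpha,\qquad r_\alpha=\frac{M}{\Omega_\alpha nc}.
\label{rad}
\end{equation}
We set $r=r_L+r_R$. The shift is small when $r\epsilon|J'|\ll1$, which holds for any given contact at low enough energy.

The incoming field is $\theta^{\rm in}_\alpha=-\mu_\alpha\tau+\vartheta_\alpha+{\rm const}$. The phonon fields $\vartheta_L$ and $\vartheta_R$ are independent and Gaussian, with symmetrized correlations
\begin{equation}
\langle\vartheta_\alpha(\tau)\vartheta_\alpha(0)\rangle=\frac{r_\alpha}{\pi}\int_0^\infty\! d\omega\,\omega\,[1+2f_\alpha(\omega)]\cos\omega\tau ,
\label{noise}
\end{equation}
where $f_\alpha$ is the Bose function. The thermal parts at equal times are
\begin{equation}
\langle\vartheta_\alpha^2\rangle=\frac{\pi r_\alpha T_\alpha^2}{3},\qquad
\sigma_\alpha\equiv\langle\dot\vartheta_\alpha^2\rangle=\frac{2\pi^3r_\alpha T_\alpha^4}{15}.
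\end{equation}

The particle current is $I_1=\langle J\rangle$. The heat current $I_2$ is the energy leaving $L$, measured from $\mu_L$. Up to a total time derivative,
\begin{equation}
I_2=\langle(\dot\theta_L+\mu_L)Q_L\rangle=\langle\dot\vartheta_LQ_L\rangle-r_L\langle\dot Q_L^2\rangle .
\label{I2def}
\end{equation}

Appendix A shows that, to the orders stated below, it suffices to iterate Eqs.~\eqref{Q} and \eqref{rad} once and to treat the thermal part of $\vartheta_\alpha$ as classical noise. One iteration shifts $\phi$ by $r\dot J+\frac12(r_L-r_R)\ddot N$ and $\hat\mu$ by $\frac12(r_L-r_R)\ddot J$, so that
\begin{equation}
I_1=\langle J\rangle+r\langle J'\dot J\rangle+\tfrac12(r_L-r_R)\langle J'\ddot N+J_\mu\ddot J\rangle .
\end{equation}
From here on all functions are evaluated on the incoming fields,
\begin{equation}
\phi=\phi_0+\Delta\mu\,\tau+\vartheta_R-\vartheta_L,\quad
\hat\mu=\mu-\tfrac12(\dot\vartheta_L+\dot\vartheta_R).
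\end{equation}
In the last average we may use $\ddot N=-J_\mu'\dot\phi^2-J_\mu\ddot\phi$ and $\ddot J=J''\dot\phi^2+J'\ddot\phi$. The terms in $\ddot\phi$ cancel. Defining
\begin{equation}
B=J'J_\mu'-J''J_\mu ,
\end{equation}
we arrive at
\begin{align}
I_1&=\langle J\rangle+r\langle J'^2\dot\phi+J'J_\mu\,\partial_\tau\hat\mu\rangle-\frac{r_L-r_R}{2}\langle B\dot\phi^2\rangle,\label{I1}\\
I_2&=-r\langle\dot\vartheta_LJ'^2\dot\phi\rangle-r_L\langle J'^2\dot\phi^2\rangle .\label{I2}
\end{align}
Equation~\eqref{I2} has no term of order $r^0$. At that order $Q_L=-J(\phi,\mu)+J_\mu(\Delta\mu/2+\dot\vartheta_R)$, which is uncorrelated with $\dot\vartheta_L$ at equal times.

\section{Results}

\subsection{Phase-dependent component}
We first set $\Delta\mu=0$ and keep $\phi_0$ fixed. With $\delta\phi=\vartheta_R-\vartheta_L$ and $\delta\hat\mu=\hat\mu-\mu$, the required averages are $\langle\delta\phi\,\dot\phi\rangle=0$ and
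\begin{gather}
\langle\dot\phi^2\rangle=\sigma_L+\sigma_R,\qquad \langle\dot\vartheta_L\dot\phi\rangle=-\sigma_L,\nonumber\\
\langle\dot\phi\,\delta\hat\mu\rangle=-\langle\delta\phi\,\partial_\tau\hat\mu\rangle=\tfrac12(\sigma_L-\sigma_R).
\end{gather}
Equation~\eqref{I2} then gives $J'^2[r\sigma_L-r_L(\sigma_L+\sigma_R)]$.

In Eq.~\eqref{I1} the first term is odd in $\phi_0$ and only renormalizes the supercurrent. The second is
\begin{equation}
r(\sigma_L-\sigma_R)\big[J'J_\mu'-\tfrac12(J'J_\mu)'\big]=\tfrac12r(\sigma_L-\sigma_R)B,
\end{equation}
and the third is $-\frac12(r_L-r_R)(\sigma_L+\sigma_R)B$. Both currents thus depend on the temperatures through
\begin{equation}
\Phi\equiv r_R\sigma_L-r_L\sigma_R=\frac{2\pi^3}{15}r_Lr_R\,(T_L^4-T_R^4).
\end{equation}
The heat current and the part of the particle current that is even in $\phi_0$ are
\begin{align}
I_2(\phi_0)&=\Phi\,J'^2+O(\epsilon^5),\label{heatphi}\\
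I_1^{\rm even}(\phi_0)&=\Phi\,(J'J_\mu'-J''J_\mu)+O(\epsilon^5),\label{partphi}
\end{align}
for any ratio $T_L/T_R$.

Equation~\eqref{heatphi} is a Landauer formula with phonon transmission $4r_Lr_R\omega^2J'^2$. The same dependence on the Josephson inductance $1/J'$ is familiar from photon heat transport in circuits~\cite{Meschke,Pascal}. The $T^4$ heat current vanishes at the critical current, where the low-energy transmission of a planar barrier is also lost~\cite{Danshita}.

Equation~\eqref{partphi} is a thermoelectric current. It originates from $N(\phi)$: the contact stores a phase-dependent number of atoms, which makes phonon transmission nonreciprocal. For $J=J_c\sin\phi$ it equals $\Phi J_c\partial_\mu J_c$ at every phase, whereas the heat current varies as $\cos^2\phi_0$.

\subsection{DC component}
For $\Delta\mu\neq0$ the phase winds, and the time average equals the average over $\phi_0$ at fixed $\vartheta_\alpha$. We denote it by a bar and define
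\begin{equation}
W(\mu)=\overline{J'^2},\qquad \overline B=2\,\overline{J'J_\mu'}=\partial_\mu W,
\end{equation}
where we integrated by parts.

This average absorbs the undifferentiated fields $\vartheta_\alpha$ into $\phi_0$. Hence $\langle\vartheta_\alpha^2\rangle\propto T_\alpha^2$ cannot appear in a DC current, and the temperatures enter Eqs.~\eqref{I1} and \eqref{I2} first through $\sigma_\alpha\propto T_\alpha^4$. For any ratio of $\Delta\mu$, $T_L$ and $T_R$, we obtain
\begin{align}
\overline{I_1}&=I_1^{(0)}(\Delta\mu)+O(\epsilon^4),\label{dc1}\\
\overline{I_2}&=I_2^{(0)}(\Delta\mu)+\Phi W+O(\epsilon^5).\label{dc2}
\end{align}
Here $I_q^{(0)}$ are the zero-temperature currents, with leading terms $I_1^{(0)}=rW\Delta\mu$ and $I_2^{(0)}=-r_LW\Delta\mu^2$. These leading terms express the familiar balance between DC power and Josephson radiation~\cite{Werthamer,MZ}, and we use them only as an ingredient. The new content of Eq.~\eqref{dc1} is that it has no term $T^2\Delta\mu$. Appendix B identifies the processes that cancel the one found in Ref.~\cite{UB}.

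For $\Delta\mu\to0$, the fourth-order term in Eq.~\eqref{dc1} is the average of Eq.~\eqref{partphi}, namely $\Phi\,\partial_\mu W$. We now linearize in $\Delta T=T_L-T_R$ and write
\begin{equation}
\begin{pmatrix}\overline{I_1}\\ \overline{I_2}\end{pmatrix}=
\begin{pmatrix}L_{11}&L_{12}\\ TL_{12}&L_{22}\end{pmatrix}
\begin{pmatrix}\Delta\mu\\ \Delta T\end{pmatrix}.
\end{equation}
The Onsager symmetry is verified in Appendix B. The coefficients are
\begin{align}
G=L_{11}&=rW+O(T^3),\nonumber\\
L_{22}&=\frac{8\pi^3}{15}r_Lr_RT^3\,W+O(T^4),\label{Lij}\\
L_{12}&=\frac{8\pi^3}{15}r_Lr_RT^3\,\partial_\mu W+O(T^4).\nonumber
\end{align}

With $S=L_{12}/L_{11}$ and $L=L_{22}/(TL_{11})-S^2$, the function $W$ can be eliminated. Since $W\propto ncG$, we find to leading order in $T$
\begin{align}
L&=\frac{8\pi^3}{15(\Omega_L+\Omega_R)}\,\frac{MT^2}{nc},\label{WF}\\
S&=LT\,\frac{\partial\ln(ncG)}{\partial\mu}.\label{MottEq}
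\end{align}
These are the Wiedemann-Franz and Mott laws of a superfluid QPC. They hold for every contact that satisfies (ii), whatever its harmonics. Equation~\eqref{MottEq} differs from the electronic formula only by the factor $nc$, which removes the density dependence of the radiation coefficient $r$.

For weak tunneling between BECs with coupling constant $g$, we have $|J_c|=2t\mu/g$, $W=2t^2\mu^2/g^2$ and $r_\alpha=g/4\pi c^3$. Equation~\eqref{Lij} then gives
\begin{equation}
L_{11}=\frac{t^2\mu^2}{\pi gc^3},\quad L_{12}=\frac{2\pi t^2\mu T^3}{15c^6},\quad L_{22}=\frac{\pi t^2\mu^2T^3}{15c^6},
\end{equation}
which are the leading terms of Ref.~\cite{UB}. Equation~\eqref{WF} also agrees with Ref.~\cite{U20}, once the pair current used there is converted to an atom current. The thermopower vanishes in that work because its pair coupling does not depend on the local chemical potential. In a fermionic superfluid $J$ does depend on $\mu$, and $S\propto T^3$.

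As an example beyond weak tunneling, consider a sinusoidal element in series with a kinetic inductance~\cite{Deaver}. Here $J=J_c\sin\gamma$ and $\phi=\gamma+\beta\sin\gamma$, with $0\le\beta<1$. Setting $s=\sqrt{1-\beta^2}$, we have
\begin{equation}
W=J_c^2\int_0^{2\pi}\frac{d\gamma}{2\pi}\frac{\cos^2\gamma}{1+\beta\cos\gamma}=\frac{J_c^2}{s(1+s)},
\end{equation}
and therefore
\begin{equation}
\frac{S}{LT}=2\,\partial_\mu\ln J_c+\frac{(1-s)(1+2s)}{s^2}\,\partial_\mu\ln\beta .
\end{equation}
As the onset of hysteresis at $\beta=1$ is approached, both conductances grow as $1/s$ and the thermopower as $1/s^2$, while $L$ stays fixed. The range of validity in $\epsilon$ shrinks at the same time.

\section{Experimental considerations}

\subsection{Relaxation of finite reservoirs}
Take two equal boxes of volume $\mathcal V$, in a regime where the phase keeps winding and the emitted sound does not return coherently. Their compressibility is $\kappa=\mathcal Vn/Mc^2$ and their heat capacity is $C=2\pi^2\mathcal VT^3/15c^3$. The thermodynamic analog of the Lorenz number is then
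\begin{equation}
l=\frac{C}{\kappa T}=\frac{2\pi^2MT^2}{15nc}.
\end{equation}
In the linear relaxation equations of Ref.~\cite{UB}, the two imbalances are coupled by an effective Seebeck coefficient of order $T^3$. Its square is small compared with $l$, so the decay rates tend to $\Gamma_N=2G/\kappa$ and $\Gamma_T=2L_{22}/C$. Equation~\eqref{WF} gives
\begin{equation}
\frac{\Gamma_T}{\Gamma_N}=\frac{L}{l}=\frac{4\pi}{\Omega_L+\Omega_R}.
\label{rates}
\end{equation}

For point tunneling the ratio is $1/2$, which explains the value $L/l\approx0.5$ noted in Ref.~\cite{UB}. For an opening in a flat wall it is exactly one, as in a degenerate ideal Fermi gas. In this thermodynamic sense the Wiedemann-Franz law holds in the superfluid, although $L$ and $l$ both vanish with $T$. Equation~\eqref{rates} can be tested without calibrating either the contact or the equation of state.

For a flat wall, Eq.~\eqref{WF} gives $L\simeq59\,(na^3)^{1/2}(T/\mu)^2$ in a dilute BEC with scattering length $a$. In the unitary Fermi gas it gives $L=\sqrt3\,\pi^4(T/T_F)^2/(10\sqrt\xi)\simeq28\,(T/T_F)^2$, for a Bertsch parameter $\xi\simeq0.37$. Equation~\eqref{MottEq} can be tested by measuring $G$ at several densities with the same contact potential.

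\subsection{Phase locking as a probe of the phase dependence}
Once the imbalance has decayed, the phase locks near a minimum $\phi_*$ of $E$. For $\phi_*=0$ or $\pi$, time reversal gives $J=J''=0$ there. By Eq.~\eqref{heatphi}, the thermal conductance changes upon locking by the factor $J'(\phi_*)^2/W$. This factor is two for a sinusoidal relation, and its deviation from two measures the harmonics.

In the locked state a temperature bias produces no $\Delta\mu$. The thermoelectric current is instead compensated by a supercurrent. Setting $I_1=0$ and using Eq.~\eqref{partphi}, we obtain the phase shift
\begin{equation}
\phi_0-\phi_*=-\Phi\,\partial_\mu J'(\phi_*).
\end{equation}
This is the phonon counterpart of the thermophase of superconductors~\cite{Guttman}. A related phase twist by incident phonons was found for planar barriers~\cite{Tsuchiya}.

\section{Concluding remarks}
We have shown that the low-temperature Onsager matrix of a superfluid QPC is determined by a single function $W(\mu)$ of its static current-phase relation. The failure of the usual Wiedemann-Franz law found in Ref.~\cite{UB} is thereby replaced by the two laws \eqref{WF} and \eqref{MottEq}, valid at any coupling and for either statistics.

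The derivation is a low-energy expansion within the effective theory and rests on assumptions (i) and (ii). It gives the leading terms as $T\to0$. Higher orders involve further properties of the contact, such as its capacitance. The DC results do not apply to hysteretic contacts, in which phase slips occur, or to ballistic fermionic contacts, whose Andreev gap closes during each Josephson period. They also require three-dimensional reservoirs, since Eq.~\eqref{rad} is not local in time in two dimensions.

\appendix

\section{Order of the neglected terms}
We expand the full Keldysh action~\cite{Kamenev} in the phonon fields, keeping the complete dependence of each contact vertex on $\phi_0+\Delta\mu\,\tau$. Power divergences are subtracted, since $E$ and $P$ are by definition the exact zero-temperature functions.

Each propagator scales as $\epsilon^2$ in real time. A contact vertex brings a time integral, of order $\epsilon^{-1}$. A bulk vertex brings $\epsilon^{-4}$ and at least three derivatives. A vertex describing the boundary layer of a wall brings $\epsilon^{-3}$ and at least two derivatives. Every vertex is thus of order $\epsilon^{-1}$ or smaller.

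Consider a diagram for $I_1$ with $p$ propagators and $V$ vertices, one of which is the measured current and has no integral. Let $d$ be the total number of derivatives beyond the minimum, and $\ell=p-V+1$ the number of loops. The diagram is of order $\epsilon^\nu$, with
\begin{equation}
\nu=2p-(V-1)+d=2\ell+(V-1)+d .
\label{count}
\end{equation}
A diagram for $I_2$ is of order $\epsilon^{\nu+1}$.

Temperature enters only for $\ell\ge1$. A one-loop diagram has exactly one Keldysh line, given by Eq.~\eqref{noise}, and its other lines are retarded. Its thermal part therefore equals the result of the classical equations with Gaussian noise. A cubic bulk vertex closed on itself leaves a term linear in $\dot\theta_\alpha$. This is a total derivative and can be dropped.

\emph{DC currents.} A diagram with a single contact vertex is of first order in the contact action and gives no DC current. Temperature-dependent DC terms thus have $\ell\ge1$ and $V\ge2$, so that $\nu\ge3$. Equality holds only for two contact vertices with $d=0$. These diagrams are the terms containing $J'^2$ in Eqs.~\eqref{I1} and \eqref{I2}, which establishes Eqs.~\eqref{dc1} and \eqref{dc2}.

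\emph{Heat current at $\Delta\mu=0$.} The diagrams whose lines all lie in one reservoir describe a system in which the other phase is rigid. That system is in equilibrium. It carries no heat current, and by time reversal its particle current is odd in $\phi_0$. Hence $I_2$ and $I_1^{\rm even}$ require lines in both reservoirs. At one loop this means $V=p\ge2$. The lowest order, $\nu=3$, is again the diagram with two contact vertices, which establishes Eq.~\eqref{heatphi}.

\emph{Thermoelectric current.} Consider the reflection $\theta_\alpha\to-\theta_\alpha$ at fixed time, which reverses $\phi_0$ and $I_1$. It differs from time reversal only by $\tau\to-\tau$. It therefore leaves invariant every vertex with an even number of time derivatives, including all purely spatial gradient terms. Diagrams made only of such vertices are odd in $\phi_0$, so $I_1^{\rm even}$ needs a vertex with an odd number of time derivatives.

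For $\nu\le4$ there are three cases.
\begin{enumerate}
\item If $\ell=2$, then $V=1$ and $d=0$, and there is no such vertex.
\item If $\ell=1$ and the odd vertex lies in the bulk or on a wall, it is attached to at least three lines in one reservoir. A further line is needed in the other reservoir. Then $V=p\ge4$ and $\nu\ge5$, so this case does not occur.
\item If $\ell=1$ and the odd vertex lies at the contact, then $d\ge1$. This forces $V=2$ and $d=1$.
\end{enumerate}
The only contact term with one time derivative is fixed by Eq.~\eqref{Lc}. Case 3 is therefore exactly the part of Eq.~\eqref{I1} that is linear in $r_\alpha$ and in $\partial_\mu$, which establishes Eq.~\eqref{partphi}. In particular, phonon interactions in the bulk do not affect the leading thermopower.

\section{Independent checks}

\subsection{Bogoliubov equations}
At $\Delta\mu=0$, the linearized Eq.~\eqref{Q} reads
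\begin{align}
\delta Q_L&=J'(\delta\theta_L-\delta\theta_R)+J_\mu\,\delta\dot\theta_R,\nonumber\\
\delta Q_R&=J'(\delta\theta_R-\delta\theta_L)-J_\mu\,\delta\dot\theta_L .
\label{lin}
\end{align}
For a dilute BEC this also follows from the Bogoliubov equations about the exact Gross-Pitaevskii flow through an arbitrary contact. We use their zero modes, as in studies of planar barriers~\cite{Kato}.

Any two solutions conserve the symplectic form,
\begin{multline}
\frac{d}{d\tau}\int(\delta n_1\delta\theta_2-\delta n_2\delta\theta_1)\,d^3x\\
=-\oint(\delta\mathbf j_1\delta\theta_2-\delta\mathbf j_2\delta\theta_1)\cdot d\mathbf S .
\label{wronskian}
\end{multline}
We choose a surface far outside the contact and the healing length, where quantum pressure is negligible, but well inside one wavelength.

Let solution 1 be the derivative of the stationary flow with respect to $\theta_L$. Its phases have regular parts $(1,0)$, its fluxes are $(J',-J')$, and $\int\delta n_1\,d^3x=-N'=J_\mu$. Let solution 2 have a small frequency $\omega$ and regular parts $\delta\theta_\alpha$. To zeroth order in $\omega$, it equals $(\delta\theta_L-\delta\theta_R)$ times solution 1 plus a uniform rotation by $\delta\theta_R$.

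The volume integral in Eq.~\eqref{wronskian} is then $J_\mu\delta\theta_R$. In the surface integral the $1/\rho$ terms cancel, leaving $J'(\delta\theta_L-\delta\theta_R)-\delta Q_L$. This gives the first line of Eq.~\eqref{lin} through order $\omega$. The second follows by exchanging the reservoirs.

\subsection{Transition rates}
The DC coefficients can also be computed from the golden rule, as for a junction in an electromagnetic environment~\cite{IN}. Write $E=\sum_kE_k(\mu)e^{-ik\phi}$, so that $W=\sum_kk^4E_k^2$. The term $k$ moves $k$ atoms from $L$ to $R$ and supplies the energy $k\Delta\mu$. Its part bilinear in the two phonon fields is
\begin{equation}
k^2E_k\,\vartheta_L\vartheta_R+\frac{ik}{2}\,\partial_\mu E_k\,(\dot\vartheta_L\vartheta_R-\vartheta_L\dot\vartheta_R).
\end{equation}
Insert $\vartheta_\alpha=\int_0^\infty d\omega\,(r_\alpha\omega/\pi)^{1/2}(a_{\alpha\omega}e^{-i\omega\tau}+{\rm h.c.})$. The net rate at which a phonon $\omega$ in $L$ becomes a phonon $\omega'=\omega+k\Delta\mu$ in $R$ is $(d\omega/2\pi)\,\mathcal T_k\,[f_L(\omega)-f_R(\omega')]$, with
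\begin{equation}
\mathcal T_k=4r_Lr_R\,\omega\omega'k^4\Big[E_k+\frac{\omega+\omega'}{2k}\,\partial_\mu E_k\Big]^2 .
\end{equation}
The harmonic $E_k$ is thus probed at a chemical potential shifted by the phonon energy per transferred atom. This is the origin of the Mott formula.

At $\Delta\mu=0$,
\begin{align}
\sum_k\mathcal T_k&=4r_Lr_R\,\omega^2\,W,\nonumber\\
\sum_kk\,\mathcal T_k&=4r_Lr_R\,\omega^3\,\partial_\mu W .
\end{align}
Weighting the rates with $\omega$ and with $k$, and using $\int_0^\infty\omega^3f\,d\omega=\pi^4T^4/15$, we recover $L_{22}$ and $L_{12}$ of Eq.~\eqref{Lij}. Expanding the heat current to first order in $\Delta\mu$ and using $-\omega\partial_\omega f=T\partial_Tf$ gives the Peltier coefficient $TL_{12}$.

Finally we collect the $T^2$ terms of $G$, for $r_L=r_R=r/2$ and $\eta=\langle\vartheta_\alpha^2\rangle=\pi rT^2/6$. Phonon transmission contributes
\begin{equation}
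\sum_kk^2\int_0^\infty\frac{d\omega}{2\pi}\,\mathcal T_k\,(-\partial_\omega f)=r\eta\,\overline{J''^2}.
\end{equation}
For weak tunneling this equals $t^2\mu^2T^2/12\pi c^6$, the correction of Ref.~\cite{UB}. Two further terms have the same order. First, inelastic reflection of phonons has the same matrix element, and each reservoir adds $\frac12r\eta\,\overline{J''^2}$. The factor $\frac12$ arises because $k$ and $-k$ now describe a process and its reverse. Second, thermal fluctuations multiply $E_k$ by the Debye-Waller factor $e^{-k^2\eta}$, which changes $rW$ by $-2r\eta\,\overline{J''^2}$. The three contributions sum to zero, in agreement with Eq.~\eqref{dc1}.

\end{document}
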